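\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\area}{\mathcal H^{n-1}}
\newcommand{\bd}[1]{\partial[\![#1]\!]}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\MCV}{MCV}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the conformal upper bounds]{A short proof of the conformal upper bounds for the volume spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Z. Wang's conformal upper bounds for the volume spectrum, based on one cutting procedure repeated at all scales.
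\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq 2$. Its \emph{volume spectrum} $\{\omega_k(M,g)\}_{k\geq1}$, introduced by Gromov \cite{Gro88}, consists of the min-max values of area over $k$-parameter sweepouts of $M$ by mod $2$ cycles. For a fixed metric these numbers have order $k^{1/n}$ \cite{Gro88,Guth09}, and they obey a Weyl law \cite{LMN18}. The purpose of this paper is to simplify the proof of the following estimate, which is uniform over a conformal class.

\begin{theorem}[Wang \cite{Wang21}]\label{thm:main}
For each $n\geq 2$ there is a constant $C(n)$ such that, for all $(M^n,g)$ as above and all $k\geq 1$,
\[
\omega_k(M,g)\leq C(n)\,|M|_g^{\frac{n-1}{n}}\max\big\{k^{\frac1n},\MCV(M,g)^{\frac1n}\big\}.
\]
\end{theorem}

In this statement $|M|_g$ is the volume. The \emph{min-conformal volume} $\MCV(M,g)$ is the infimum of $|M|_{g_0}$ over the metrics $g_0$ conformal to $g$ with $\Ric_{g_0}\geq-(n-1)$. A metric with non-negative Ricci curvature may be scaled down at will, so the theorem contains the following case.

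\begin{corollary}
If $g$ is conformal to a metric of non-negative Ricci curvature, then $\omega_k(M,g)\leq C(n)|M|_g^{\frac{n-1}{n}}k^{\frac1n}$ for all $k\geq1$.
\end{corollary}

Theorem \ref{thm:main} is the counterpart of the eigenvalue estimates of Korevaar \cite{Kor93} and Hassannezhad \cite{Has11}. On surfaces it is due to Balacheff--Sabourau \cite{BS10} for $k=1$ and to Liokumovich \cite{Lio16} for all $k$. Glynn-Adey--Liokumovich \cite{GL17} proved the case $k=1$ in every dimension; see also Sabourau \cite{Sab17} for non-negative Ricci curvature.

Wang's proof separates $M$ into conformally thin and thick regions and divides the two kinds by different methods. The thick regions require the isoperimetric inequality of \cite{GL17} and an estimate for sums over binary trees. Each resulting piece is then swept out using the case $k=1$, whose extension to domains rests on regularity and monotonicity for free boundary minimizers.

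The proof below uses none of these results and treats all $k\geq1$ together. Its inputs are the Bishop--Gromov inequality, the co-area formula, and the basic facts on perimeter and cycles stated in Section \ref{sec:pre}. It also gives the version for compact domains announced in \cite{Wang21}; see Remark \ref{rem:domains}.

\subsection*{Idea of the proof}
At the cost of doubling the volume, we can arrange that $g\geq g_0$. For $s\leq 1$, we then remove balls from an open set $U$ greedily, allowing radius at most $2s$ and volume at most $s^n$. Whichever constraint is reached, the area of the cut is at most $A/s$ times the volume removed, where $A=A(n)$. So $U$ is divided into pieces of volume at most $s^n$ by a wall of area at most $A|U|/s$.

We divide $M$ in this way at scale $s$, divide each piece at scale $s/2$, and continue forever. The pieces are labelled by nested intervals of the real line. A non-zero polynomial of degree at most $k$ selects the pieces on whose intervals it is positive. In each generation it has a root in at most $k$ of the intervals. Apart from the first wall, only the walls inside the corresponding pieces contribute to the boundary of the selected set, and their areas are bounded by a geometric series. Since the process never stops, there are no final pieces left to sweep out.

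Several ingredients come from earlier work. Choosing an extremal ball and cutting around it by the length-area method is the approach of \cite[\S3]{GL17}, where it is adapted from Colbois--Maerten \cite{CM08}. Repeated removal of the heaviest ball appears in \cite{Wang21}. Both \cite{GL17} and \cite{Wang21} subdivide recursively, and the same principle bounds the cutwidth of a graph by its separators; see for instance \cite[\S3.2]{HHKL}. Parametrizing sweepouts by polynomials in one variable goes back to \cite{Gro88,Guth09}; see also \cite{MN17}. The simplification comes from two changes. Tying the radius bound to the volume bound, after arranging $g\geq g_0$, removes the thin--thick distinction. Reading the sweepout directly from an infinite hierarchy removes the need for any estimate of $\omega_1$.

\subsection*{Outline}
Section \ref{sec:pre} fixes notation and recalls standard facts. Open sets are divided in Section \ref{sec:divide}, and the sweepouts are built in Section \ref{sec:sweep}. The two steps are combined in Section \ref{sec:final}.

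\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Volume $|\cdot|$, area $\area$ and balls $B_r(q)$ refer to $g$. For a second metric $g_0$, we write $|\cdot|_{g_0}$ for its volume and $B^0_r(p)$ for its open balls.

Let $\mc C(M)$ be the space of sets of finite perimeter, modulo null sets, with the distance $|\Omega\triangle\Omega'|$. Each $\Omega\in\mc C(M)$ has a mod $2$ boundary $\bd{\Omega}$, whose mass in an open set $O$ is the perimeter $\Per(\Omega;O)$. Perimeter in $O$ is lower semicontinuous under convergence in volume. If $\Omega$ is open and its topological boundary $\partial\Omega$ has finite area, then $\Omega\in\mc C(M)$ and
\begin{equation}\label{eq:per}
\Per(\Omega;O)\leq\area(O\cap\partial\Omega)\qquad\text{for every open set } O.
\end{equation}
For these facts see \cite[Chapter 3]{AFP}.

Let $\mc Z$ be the space of all such boundaries, with the flat topology. It is the component of $0$ in $\mc Z_{n-1}(M;\mb Z_2)$, and it is weakly homotopy equivalent to $\mb{RP}^\infty$. The boundary map $\mc C(M)\to\mc Z$ is a double cover. The generator $\bar\lambda$ of $H^1(\mc Z;\mb Z_2)$ is non-zero on a loop exactly when a lift of the loop joins a set to its complement. See \cite{Alm62} and \cite[\S5]{MN21}.

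A continuous map $\Phi$ from a finite complex $X$ to $\mc Z$ is a \emph{$k$-sweepout} if $(\Phi^*\bar\lambda)^k\neq0$. It has \emph{no concentration of mass} if the mass of $\Phi(x)$ in $B_r(q)$ tends to $0$ as $r\to0$, uniformly in $x\in X$ and $q\in M$. As in \cite{MN17,LMN18,Wang21},
\[
\omega_k(M,g)=\inf_\Phi\,\sup_{x\in X}\mathbf M(\Phi(x)),
\]
where $\mathbf M$ is the mass and $\Phi$ ranges over the $k$-sweepouts with no concentration of mass. This class of maps is the same for all metrics on $M$. Hence $\omega_k(M,g)\leq\omega_k(M,g')$ whenever $g\leq g'$.

\subsection{Volume comparison}
Suppose that $\Ric_{g_0}\geq-(n-1)$. There is $L=L(n)\geq1$ such that, for all $p\in M$ and $0<r\leq1$,
\begin{equation}\label{eq:BG}
|B^0_{2r}(p)|_{g_0}\leq (Lr)^n,\quad\text{and $B^0_{2r}(p)$ is covered by at most $L$ balls $B^0_r(x_i)$.}
\end{equation}
Indeed, let $v(r)$ be the volume of a ball of radius $r$ in hyperbolic $n$-space. Bishop's inequality bounds the volume by $v(2r)$. For the covering, take a maximal $r$-separated set $\{x_i\}$ in $B^0_{2r}(p)$. The balls $B^0_{r/2}(x_i)$ are disjoint and lie in $B^0_{5r/2}(p)\subset B^0_{9r/2}(x_i)$. By Bishop--Gromov, there are at most $v(9r/2)/v(r/2)$ of them.

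\subsection{The length-area method}
Let $g=\rho^2g_0$, fix $p\in M$, and put $d=\dist_{g_0}(p,\cdot)$. Then $d$ is Lipschitz and $|\nabla d|_g=\rho^{-1}$ almost everywhere. In particular, its level sets have zero volume. The next estimate is classical; compare \cite[Theorem 3.4]{GL17}.

\begin{lemma}\label{lem:length-area}
Let $U$ be open, $r>0$ and $D=U\cap B^0_{2r}(p)$. For some $t\in(r,2r)$,
\[
\area(U\cap\{d=t\})\leq r^{-1}|D|_{g_0}^{\frac1n}|D|^{\frac{n-1}{n}}.
\]
\end{lemma}

\begin{proof}
Since $\rho^{-n}dv_g=dv_{g_0}$, the co-area formula and H\"older's inequality give
\[
\int_r^{2r}\area(U\cap\{d=t\})\,dt\leq\int_D\rho^{-1}\,dv_g\leq|D|_{g_0}^{\frac1n}|D|^{\frac{n-1}{n}}.\qedhere
\]
\end{proof}

\section{Dividing open sets}\label{sec:divide}

An \emph{$(A,s)$-division} of an open set $U\subset M$ is a finite family of disjoint open subsets $U_i\subset U$, its \emph{pieces}, whose \emph{wall} $W=U\setminus\bigcup_iU_i$ satisfies
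\[
\area(W)\leq A|U|/s,\qquad\text{and such that}\qquad |U_i|\leq s^n\ \text{ for all } i.
\]

\begin{proposition}\label{prop:divide}
Let $g=\rho^2g_0$ with $\rho\geq1$ and $\Ric_{g_0}\geq-(n-1)$. Then every open set $U\subset M$ has an $(L^2,s)$-division for every $s\in(0,1]$.
\end{proposition}

\begin{proof}
If $|U|\leq s^n$, then $U$ itself is the only piece. Otherwise we cut off one piece as follows. Define
\[
\theta(r)=\max_{p\in M}|U\cap B^0_r(p)|.
\]
Distance spheres have zero volume, so $|U\cap B_r^0(p)|$ is continuous in $(p,r)$. Thus $\theta$ is continuous and non-decreasing, and $\theta(r)\to0$ as $r\to0$. Let $r$ be the largest number in $(0,s]$ with $\theta(2r)\leq s^n$, and set $m=\theta(2r)$. Choose $p$ attaining $\theta(r)$, and set $D=U\cap B^0_{2r}(p)$. Then $|D|\leq m$, and
\begin{equation}\label{eq:key}
|D|_{g_0}\leq (Lr/s)^n\,m.
\end{equation}
Indeed, if $r=s$, then \eqref{eq:key} holds because $|D|_{g_0}\leq|D|$. If $r<s$, then $m=s^n$, and \eqref{eq:key} is the volume bound in \eqref{eq:BG}.

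Take $t\in(r,2r)$ from Lemma \ref{lem:length-area}, and put
\[
P=U\cap\{d<t\},\qquad \Sigma=U\cap\{d=t\}.
\]
We have $\theta(r)\leq|P|\leq m\leq s^n$, while $m\leq L\theta(r)$ by the covering bound in \eqref{eq:BG}. Together with \eqref{eq:key}, this gives
\begin{equation}\label{eq:one-cut}
\area(\Sigma)\leq Lm/s\leq L^2|P|/s.
\end{equation}

Now replace $U$ by the open set $U\cap\{d>t\}$, and repeat for as long as the remaining volume exceeds $s^n$. To see that this stops, fix $\delta\in(0,s]$ with $|B^0_{2\delta}(q)|\leq s^n$ for all $q\in M$, and cover $M$ by $\ell$ balls $B^0_\delta(q_i)$. At every step $r\geq\delta$, so the volume removed is at least $\theta(\delta)\geq s^n/\ell$.

The finitely many sets $P$, together with the final remainder, are the pieces. The wall is the union of the sets $\Sigma$. Summing \eqref{eq:one-cut} over the disjoint sets $P$ gives the required bound on its area.
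\end{proof}

\section{Sweepouts from nested divisions}\label{sec:sweep}

No curvature or conformal assumption is needed in this section.

\begin{proposition}\label{prop:sweep}
Let $A,s>0$. Suppose that every open subset of $M$ has an $(A,\sigma)$-division for every $\sigma\in(0,s]$. Then, for all $k\geq1$,
\[
\omega_k(M,g)\leq A|M|/s+4Aks^{n-1}.
\]
\end{proposition}

\begin{proof}
Put $s_j=2^{-j}s$. Take an $(A,s_0)$-division of $M$ with wall $W$, and call its pieces the \emph{cells of generation $0$}. Inductively, take an $(A,s_{j+1})$-division of each cell $Q$ of generation $j$, with wall $W_Q$. Its pieces are the \emph{children} of $Q$, and they are the cells of generation $j+1$. (Cells of different generations are regarded as distinct, even if they coincide as sets.) For $Q$ of generation $j$,
\begin{equation}\label{eq:cells}
|Q|\leq s_j^n,\qquad \area(W_Q)\leq As_j^n/s_{j+1}=2As_j^{n-1}.
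\end{equation}
Each generation consists of finitely many disjoint open sets, which cover $M$ up to a null set. Two distinct cells meet only if one descends from the other.

Inductively assign to each cell $Q$ a compact interval $I_Q\subset\mb R$ of positive length. Do this so that cells of the same generation receive disjoint intervals, and the interval of a child lies in that of its parent.

For $a\in S^k\subset\mb R^{k+1}$, let $f_a(t)=a_0+a_1t+\dots+a_kt^k$. Call a cell $Q$ \emph{positive} if $f_a>0$ on $I_Q$, \emph{negative} if $f_a<0$ on $I_Q$, and \emph{active} if $f_a$ has a root in $I_Q$. Children of positive cells are positive, and children of negative cells are negative. Since $f_a$ has at most $k$ roots,
\begin{equation}\label{eq:active}
\text{each generation has at most $k$ active cells.}
\end{equation}
Let $\Omega_a$ be the union of all positive cells, and let $\Omega_a^j$ be the union of those of generation at most $j$. We will show that $[a]\mapsto\bd{\Omega_a}$ is the desired sweepout.

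\begin{claim}\label{claim:cont}
The set $\Omega_a$ depends continuously on $a$ in volume, and $\Omega_{-a}=M\setminus\Omega_a$ up to a null set.
\end{claim}

The set $\Omega_{-a}$ is the union of the cells that are negative for $a$, so it is disjoint from $\Omega_a$. By \eqref{eq:cells} and \eqref{eq:active},
\[
\big|M\setminus(\Omega^j_a\cup\Omega^j_{-a})\big|\leq ks_j^n.
\]
Letting $j\to\infty$ proves the second assertion. For the first, fix $j$. Only finitely many compact intervals belong to generations at most $j$. Hence $\Omega_a^j\subset\Omega_b$ and $\Omega_{-a}^j\subset\Omega_{-b}$ for all $b$ close to $a$. For such $b$, the set $\Omega_a\triangle\Omega_b$ misses $\Omega^j_a\cup\Omega^j_{-a}$, so its volume is at most $ks_j^n$. This proves Claim \ref{claim:cont}.

\medskip
Next, let
\[
Z_a=W\cup\bigcup_{Q\text{ active}}W_Q.
\]
By \eqref{eq:cells}, \eqref{eq:active} and $n\geq2$, the walls of the active cells of generation at least $j$ have total area at most
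\begin{equation}\label{eq:tail}
k\sum_{i\geq j}2As_i^{n-1}\leq4Aks_j^{n-1}.
\end{equation}
Taking $j=0$, we obtain
\begin{equation}\label{eq:total}
\area(Z_a)\leq A|M|/s+4Aks^{n-1}.
\end{equation}

\begin{claim}\label{claim:per}
For every open set $O$, we have $\Per(\Omega_a;O)\leq\area(O\cap Z_a)$.
\end{claim}

Fix $j$ and a point $x\notin Z_a$. Then $x$ lies in a cell of generation $0$, and whenever it lies in an active cell, it lies in a child of that cell. So $x$ belongs either to a positive or negative cell of generation at most $j$, or to an active cell of generation $j$. This cell is open. It is contained in $\Omega_a^j$ if it is positive, and it is disjoint from $\Omega_a^j$ otherwise. Therefore $\partial\Omega_a^j\subset Z_a$, and \eqref{eq:per} gives the stated inequality for $\Omega_a^j$. These sets increase to $\Omega_a$, so Claim \ref{claim:per} follows by lower semicontinuity.

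\medskip
By the two claims and \eqref{eq:total},
\[
\Phi:\mb{RP}^k\to\mc Z,\qquad\Phi([a])=\bd{\Omega_a},
\]
is well defined and continuous, and its mass is at most $A|M|/s+4Aks^{n-1}$. A path from $a$ to $-a$ in $S^k$ projects to a loop in $\mb{RP}^k$. The image of this loop under $\Phi$ lifts to a path from $\Omega_a$ to its complement. Thus $\Phi^*\bar\lambda$ is the generator of $H^1(\mb{RP}^k;\mb Z_2)$, whose $k$-th power is non-zero. Hence $\Phi$ is a $k$-sweepout.

Finally, we check that mass does not concentrate. Given $\varepsilon>0$, choose $j$ with $4Aks_j^{n-1}<\varepsilon$. Let $Y$ be the union of $W$ and the walls of all cells of generation less than $j$. This set has finite area and does not depend on $a$. The finite measure $\area(Y\cap\,\cdot\,)$ has no atoms and $M$ is compact, so there is $r>0$ with $\area(Y\cap B_r(q))<\varepsilon$ for all $q$. By Claim \ref{claim:per} and \eqref{eq:tail}, $\Per(\Omega_a;B_r(q))<2\varepsilon$ for all $a$ and $q$.
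\end{proof}

\section{The conformal upper bounds}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $g=\rho^2g_0$ with $\Ric_{g_0}\geq-(n-1)$, and put $V=|M|_{g_0}$. Both sides of the desired inequality scale in the same way with $g$, so we may assume that $|M|_g=V$. The metric
\[
g'=(1+\rho^n)^{\frac2n}g_0
\]
satisfies $g'\geq g$, $g'\geq g_0$ and $|M|_{g'}=2V$. Let $s=\min\{1,(V/k)^{1/n}\}$, so that $ks^n\leq V$. Applying Propositions \ref{prop:divide} and \ref{prop:sweep} to $g'$ with $A=L^2$, we get
\[
\omega_k(M,g)\leq\omega_k(M,g')\leq\frac{2L^2V}{s}+4L^2ks^{n-1}\leq\frac{6L^2V}{s}
=6L^2\,|M|_g^{\frac{n-1}{n}}\max\big\{k^{\frac1n},|M|_{g_0}^{\frac1n}\big\}.
\]
The infimum over $g_0$ gives the theorem with $C(n)=6L^2$.
\end{proof}

\begin{remark}\label{rem:domains}
Let $N\subset M$ be a compact connected Lipschitz domain, and define $\omega_k(N,g)$ using relative cycles as in \cite{LMN18}. For every $g_0$ as above, the same proof gives
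\[
\omega_k(N,g)\leq6L^2\,|N|_g^{\frac{n-1}{n}}\max\big\{k^{\frac1n},|N|_{g_0}^{\frac1n}\big\}.
\]
Normalize so that $|N|_g=|N|_{g_0}$, and begin the construction of Section \ref{sec:sweep} by dividing $\Int N$ instead of $M$. Then $\partial\Omega_a^j\subset Z_a\cup\partial N$, so $\Omega_a$ has finite perimeter, and Claim \ref{claim:per} holds for $O\subset\Int N$. The mass of the relative cycle $\bd{\Omega_a}$ is $\Per(\Omega_a;\Int N)$ by \cite[\S2.4]{LMN18}. A path from $\Omega_a$ to $N\setminus\Omega_a$ again gives a loop detected by $\bar\lambda$, by \cite[\S2.5]{LMN18}. The estimates are unchanged, with $|N|$ in place of $|M|$.
\end{remark}

\end{document}
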